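\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\htimes}[1]{\underset{#1}{\overset{h}{\times}}}
\DeclareMathOperator{\esd}{esd}

\begin{document}

\title{A direct proof of the edgewise subdivision criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe that every $2$-Segal map of a simplicial object is a retract of a Segal map of its edgewise subdivision. This gives a short proof of the edgewise subdivision criterion, with no induction and no use of path spaces.
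\end{abstract}

\maketitle

\section{Introduction}

Edgewise subdivision replaces a simplicial object $X$ by a simplicial object $\esd(X)$ whose $n$-simplices are the $(2n+1)$-simplices of $X$. It goes back to Quillen and Segal \cite{segal}, and it is the link between the $S_\bullet$-construction and the $Q$-construction in Waldhausen's work \cite[\S 1.9]{waldhausen}.

Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer \cite{BOORS} discovered that this operation detects the $2$-Segal condition of Dyckerhoff and Kapranov \cite{DK}, which also underlies the decomposition spaces of G\'alvez-Carrillo, Kock, and Tonks \cite{GKT}. The purpose of this note is to give a simpler proof of their result, restated below as Theorem~\ref{main}.

\begin{thm*}
A simplicial object $X$ in a combinatorial model category is $2$-Segal precisely when $\esd(X)$ is Segal.
\end{thm*}

The $2$-Segal condition concerns all diagonals of all polygons, whereas the Segal condition for $\esd(X)$ concerns only certain symmetrically placed diagonals. The content of the theorem is that these suffice. The earlier proofs known to us establish this in two stages. In \cite[\S 3]{BOORS}, an inductive result of Dyckerhoff and Kapranov \cite[Proposition 2.3.2]{DK} and a symmetry reduce the problem to diagonals through the vertex $0$, and these are then treated by a retraction, described by two commutative cubes. Hackney \cite[\S 7]{hackney} first shows that both path spaces of $X$ are Segal, and then applies the path space criterion. Feller's analogue for quasi-$2$-Segal sets \cite[Proposition 6.7]{feller} likewise combines a retract argument, its dual, and a separate recognition theorem.

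We show that one stage is enough. The idea of using a retraction is taken from \cite{BOORS}, as is the easy implication. What we add is a single embedding $[n]\to[n]^{\op}\star[n]$ which moves an \emph{arbitrary} diagonal into symmetric position, and the observation that \emph{any} order-preserving left inverse of it respects the two sides of the diagonal. The first point removes the reduction to special diagonals, the duality, and all pasting of pullback squares. The second removes the need to construct and check the cubes. Apart from the functoriality of homotopy pullbacks, the proof uses only the axiom that weak equivalences are closed under retracts.

Section~\ref{sec:main} fixes the definitions and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:ex} we draw the retraction in a small case, and show that no proof can avoid degeneracy maps.

\section{The main theorem}\label{sec:main}

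We use the definitions of \cite[\S 2]{BOORS}. Write $\Delta$ for the category of nonempty finite linearly ordered sets and order-preserving maps, and $X_S$ for the value of a simplicial object $X$ on $S\in\Delta$. Let $\epsilon\colon\Delta\to\Delta$ be the functor $S\mapsto S^{\op}\star S$. We mark the elements of the reversed copy of $S$ with primes, so that
\[
\epsilon[m]=\{m'<\dots<1'<0'<0<1<\dots<m\}\cong[2m+1].
\]

\begin{defn}
The \emph{edgewise subdivision} of a simplicial object $X$ is given by $\esd(X)_S=X_{\epsilon S}$.
\end{defn}

Fix a combinatorial model category $\cM$. We form homotopy pullbacks in the usual functorial way: use the functorial factorizations of $\cM$ to replace a cospan by a cospan of fibrations between fibrant objects, and take the pullback. A commutative square in $\cM$ then has a \emph{comparison map}, from its initial corner to the homotopy pullback of the other three, and this map depends functorially on the square.

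\begin{defn}
A simplicial object $Y$ in $\cM$ is \emph{Segal} if the comparison map
\[
\beta^m_k\colon Y_{[m]}\longrightarrow Y_{\{0,\dots,k\}}\htimes{Y_{\{k\}}}Y_{\{k,\dots,m\}}
\]
is a weak equivalence whenever $1\le k\le m$.
\end{defn}

Given elements $a<b$ of $S\in\Delta$, think of $S$ as the vertex set of a polygon and of $\{a,b\}$ as a diagonal, possibly a boundary edge. Its \emph{inner} and \emph{outer} sides are
\[
I=\{s\in S: a\le s\le b\}
\qquad\text{and}\qquad
O=\{s\in S: s\le a\text{ or }b\le s\}.
\]
For a simplicial object $X$ in $\cM$, the inclusions of these subsets give a square and its comparison map:
\begin{equation}\label{square}
\begin{tikzcd}
X_S \arrow[r]\arrow[d] & X_O \arrow[d]\\
X_I \arrow[r] & X_{\{a,b\}},
\end{tikzcd}
\qquad\qquad
\gamma(S;a,b)\colon X_S\longrightarrow X_I\htimes{X_{\{a,b\}}}X_O.
\end{equation}

\begin{defn}
A simplicial object $X$ in $\cM$ is \emph{$2$-Segal} if $\gamma([n];i,j)$ is a weak equivalence whenever $n\ge3$ and $0\le i<j\le n$.
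\end{defn}

\begin{thm}[\cite{BOORS}]\label{main}
A simplicial object $X$ in $\cM$ is $2$-Segal if and only if $\esd(X)$ is Segal.
\end{thm}

\section{Proof of the main theorem}\label{sec:proof}

We show that each Segal map of $\esd(X)$ is a $2$-Segal map of $X$, and that each $2$-Segal map of $X$ is a retract of a Segal map of $\esd(X)$.

\begin{proof}[Proof of Theorem~\ref{main}]
For $1\le k\le m$, the diagonal $\{k',k\}=\epsilon\{k\}$ of $\epsilon[m]$ has inner side $\epsilon\{0,\dots,k\}$ and outer side $\epsilon\{k,\dots,m\}$. The Segal maps of $\esd(X)$ are therefore
\begin{equation}\label{segal}
\beta^m_k=\gamma(\epsilon[m];k',k).
\end{equation}
Since $\epsilon[m]\cong[2m+1]$ and $2m+1\ge 3$, they are weak equivalences if $X$ is $2$-Segal.

For the converse, note first that $\gamma$ is functorial. If $f\colon S\to T$ is order-preserving and $f(a)<f(b)$, then $f$ sends elements below $a$, between $a$ and $b$, and above $b$ to elements (weakly) below $f(a)$, between $f(a)$ and $f(b)$, and above $f(b)$, respectively. So $f$ restricts to the inner sides, the outer sides, and the diagonals. It thus induces a map of the squares \eqref{square}, and hence a map of arrows
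\[
f^*\colon\gamma(T;f(a),f(b))\longrightarrow\gamma(S;a,b),
\]
compatibly with composition and identities.

Now let $n\geq 3$ and $0\le i<j\le n$, and put $k=j-i$. Define
\[
\delta\colon[n]\longrightarrow\epsilon[n],
\qquad
\delta(t)=
\begin{cases}
(j-t)' & \text{if } t\le i,\\
t-i & \text{if } t>i.
\end{cases}
\]
This map is strictly increasing, with $\delta(i)=k'$ and $\delta(j)=k$. Like every injection in $\Delta$, it has an order-preserving left inverse $\sigma$: send $x$ to the least $t$ with $x\le\delta(t)$, or to $n$ if there is no such $t$. From $\sigma\delta=\mathrm{id}$ we get $\sigma(k')=i$ and $\sigma(k)=j$, so by functoriality the composite
\[
\gamma([n];i,j)\xrightarrow{\ \sigma^*\ }\gamma(\epsilon[n];k',k)\xrightarrow{\ \delta^*\ }\gamma([n];i,j)
\]
is defined and is the identity. By \eqref{segal}, the middle term is $\beta^n_k$. If $\esd(X)$ is Segal, then $\gamma([n];i,j)$ is thus a retract of a weak equivalence, and so is a weak equivalence.
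\end{proof}

\begin{rmk}
The retraction is a retraction of squares in $\Delta$, constructed before $X$ is applied. The proof therefore works wherever pullback squares are stable under retracts. This holds for homotopy pullbacks in any model category and for pullbacks in any $(\infty,1)$-category with finite limits \cite[Lemma 2.3]{FGKPW}. The extension to the latter setting was already pointed out in \cite[\S 3]{BOORS}.
\end{rmk}

\begin{rmk}
The map $\delta$ never takes the values $0'$ and $0$, so it factors through $\epsilon\{1,\dots,n\}\cong[2n-1]$. When $i=0$, the resulting map $[n]\to[2n-1]$ is the embedding used in \cite[\S 3]{BOORS}.
\end{rmk}

\section{Further examples}\label{sec:ex}

Our first example is the smallest proper diagonal which meets neither $0$ nor $n$. In \cite{BOORS}, such diagonals are reached only through the inductive reduction.

\begin{ex}
Take $n=4$, $i=1$, and $j=3$, so that $k=2$. The map $\delta$ sends $0,1,2,3,4$ to $3',2',1,2,3$. It inscribes the dashed pentagon below in the decagon $\epsilon[4]$, carrying the diagonal $\{1,3\}$ to the vertical diagonal $\{2',2\}$.
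\begin{center}
\begin{tikzpicture}
\foreach \x/\h in {0/0.5,1/1.05,2/1.25,3/1.05,4/0.5}{
  \coordinate (u\x) at (1.6*\x,\h);
  \coordinate (p\x) at (1.6*\x,-\h);
  \fill (u\x) circle (1.5pt) node[above]{$\x$};
  \fill (p\x) circle (1.5pt) node[below]{$\x'$};
}
\draw (p4)--(p3)--(p2)--(p1)--(p0)--(u0)--(u1)--(u2)--(u3)--(u4)--cycle;
\draw[blue,very thick,dashed] (p3)--(p2)--(u1)--(u2)--(u3)--cycle;
\draw[red,thick] (p2)--(u2);
\end{tikzpicture}
\end{center}
The left inverse chosen in the proof is
\[
\begin{array}{c|cccccccccc}
x & 4' & 3' & 2' & 1' & 0' & 0 & 1 & 2 & 3 & 4\\ \hline
\sigma(x) & 0 & 0 & 1 & 2 & 2 & 2 & 2 & 3 & 4 & 4.
\end{array}
\]
It collapses the left half of the decagon onto the triangle $\{1,2,3\}$, and the right half onto the quadrilateral $\{0,1,3,4\}$.
\end{ex}

The Segal and $2$-Segal conditions mention only face maps, while $\sigma$ is a composite of degeneracies. We finish by showing that some use of degeneracies is necessary.

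\begin{ex}
Since $\epsilon$ preserves injections, the statement of Theorem~\ref{main} makes sense for semi-simplicial sets, with ordinary pullbacks and bijections. It is false there. Let $X_n$ be a point for $n\le2$ and empty for $n\ge3$. Then $\esd(X)_m$ is empty for $m\ge1$, so each $\beta^m_k$ is a map between empty sets, and $\esd(X)$ is Segal. However,
\[
\gamma([3];0,2)\colon X_3\longrightarrow X_2\times_{X_1}X_2
\]
is the map from the empty set to a point, so $X$ is not $2$-Segal.
\end{ex}

\end{document}
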